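\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{An elementary proof of the Boltzmann-Grad limit\\ for the transfer map of the planar periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle bounces among disks of radius $r$ placed at the points of $\Z^2$. The theorem announced by Caglioti and Golse in 2007 gives the limiting law, as $r\to0^+$, of its next free path and impact parameter, and asserts that this law is the same in all directions. The known proofs use Kloosterman sums or homogeneous dynamics. This Note gives a short, complete proof that uses neither. It rests on the self-similarity of Farey intervals and on the density $6/\pi^2$ of coprime pairs.

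\medskip\noindent
{\bf R\'esum\'e. Une preuve \'el\'ementaire de la limite de Boltzmann-Grad pour l'application de transfert du gaz de Lorentz p\'eriodique plan.}
On red\'emontre le th\'eor\`eme de Caglioti et Golse sans sommes de Kloosterman ni th\'eorie ergodique, \`a partir de l'autosimilarit\'e des intervalles de Farey et de la densit\'e des couples d'entiers premiers entre eux.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

L'algorithme d'Euclide associe \`a presque toute direction un intervalle de Farey, qui d\'etermine les trois obstacles accessibles (Proposition \ref{P-Map}). Tout revient alors \`a compter les intervalles de Farey dans une partie donn\'ee de $[0,1[$ (Lemme \ref{L-Count}). Pour $[0,1[$ tout entier, on compte des couples d'entiers premiers entre eux. Un intervalle de Farey dont les d\'enominateurs sont voisins est une copie peu d\'eform\'ee de $[0,1[$, et de telles copies occupent une proportion fixe de chaque intervalle de Farey. Cela suffit \`a \'etablir l'\'equir\'epartition, d'o\`u le Th\'eor\`eme \ref{T-Main}.

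\section{The Lorentz gas}

Fix $0<r<\frac12$. A point particle travels in straight lines at unit speed in
$$
Z_r=\{x\in\R^2\,|\,\mathrm{dist}(x,\Z^2)>r\}
$$
and is specularly reflected on $\partial Z_r$. In the Boltzmann-Grad limit, $r$ tends to $0$ and time is measured in units of order $1/r$.

For Poisson distributed obstacles this limit leads to a linear Boltzmann equation \cite{Gal}; for periodic obstacles it does not \cite{Gol}. Caglioti and Golse \cite{CG08} proposed a substitute, built on a transition probability $P(s,h|h')$ between successive collisions. The main result of \cite{CG08}, its Theorem 3.1, is the convergence of the obstacle-to-obstacle map to $P$. It is restated and proved below as Theorem \ref{T-Main}. The kinetic equation itself, conditional in \cite{CG08} and established in \cite{MS11}, is not discussed here.

The proof outlined in \cite{CG08} uses continued fractions and the Kloosterman sum method of Boca and Zaharescu \cite{BZ}. The detailed account \cite{CG10}, which treats Ces\`aro means in $r$, also uses Birkhoff's theorem. Convergence without averaging in $r$ was proved by Bykovskii and Ustinov \cite{BU}, again through Kloosterman sums, and by Marklof and Str\"ombergsson \cite{MS10,MS08}, through the equidistribution of expanding horocycles in the space of lattices.

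These tools provide equidistribution on an arbitrary arc of directions. Here they are replaced by Lemma \ref{L-Count}, whose proof consists of one injection and one telescoping sum. The rest of the argument is also proved in full, and needs neither continued fraction formulas nor tail estimates. Unlike \cite{BU} it gives no rate of convergence, and unlike \cite{MS10} it is confined to dimension $2$.

\section{The transfer map}

Given $h'\in[-1,1]$ and $\omega\in\bS^1$, let $n'$ be the unit vector such that $\omega\cdot n'\ge0$ and $\det(\omega,n')=h'$. Let $\tau>0$ be the first time at which $rn'+\tau\omega\in\partial Z_r$, and write $rn'+\tau\omega=z+rn$ with $z\in\Z^2$ and $|n|=1$. The transfer map is
\begin{equation}\label{Tr}
T_r(h',\omega)=(2r\tau,\det(\omega,n))\in\R_+^*\times[-1,1].
\end{equation}
The definition printed in \cite{CG08} has $r\tau$, but the formulas there correspond to $2r\tau$, which is the definition used in \cite{CG10}. For $r\tau$, replace $P(s,h|h')$ below by $2P(2s,h|h')$.

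A \emph{Farey interval} is an interval $I=[\frac pq,\frac{p'}{q'}[\,\subset[0,1[$ with integers $p,p'\ge0$ and $q,q'\ge1$ such that $p'q-pq'=1$. Its length is $|I|=1/(qq')$. Let $\cF$ be the set of Farey intervals. Two classical facts will be used.

\begin{itemize}
\item[(F1)] The map $I\mapsto(q,q')$ is a bijection from $\cF$ onto the coprime pairs of positive integers. Indeed, $p$ must be the solution of $pq'\equiv-1\pmod q$ with $0\le p<q$, and then $p'=(1+pq')/q\le q'$.
\item[(F2)] The mediant $\frac{p+p'}{q+q'}$ cuts $I$ into two Farey intervals, with denominators $(q,q+q')$ and $(q+q',q')$. By (F1) and Euclid's algorithm, repeated cutting of $[0,1[$ produces every Farey interval exactly once. The $n$th generation is a partition of $[0,1[$ on which $q+q'\ge n+2$, so its mesh tends to $0$.
\end{itemize}

Let $0<\omega_2<\omega_1$, and put $\alpha=\omega_2/\omega_1$ and $\epsilon=2r/\omega_1=2r\sqrt{1+\alpha^2}$. We take $r<\frac13$, so that $\epsilon<1$. If $\alpha$ is irrational, each $I\in\cF$ containing $\alpha$ defines a point
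\begin{equation}\label{abuv}
(a,b,u,v)=\Big(\frac{q\alpha-p}\epsilon,\ \frac{p'-q'\alpha}\epsilon,\ \epsilon q,\ \epsilon q'\Big)
\end{equation}
of the hypersurface $\Sigma=\{(a,b,u,v)\in(\R_+^*)^4\,|\,av+bu=1\}$. Consider its open subset
$$
D=\{(a,b,u,v)\in\Sigma\,|\,\max(a,b)<1<a+b\}.
$$
With $w=\frac12(1-h')\in[0,1]$, define on $D$
\begin{equation}\label{S}
S_{h'}(a,b,u,v)=(s,h'+2y),\qquad
(s,y)=\begin{cases}
(u,a)&\text{if }a<w,\\
(v,-b)&\text{if }b<1-w,\\
(u+v,a-b)&\text{otherwise.}
\end{cases}
\end{equation}
The first two cases exclude each other because $a+b>1$.

\begin{proposition}\label{P-Map}
Fix $r<\frac13$ and $h'\in[-1,1]$. For all but countably many $\alpha\in\,]0,1[$, exactly one Farey interval containing $\alpha$ has its point \eqref{abuv} in $D$. Call this point $C_r(\alpha)$. Then
$$
T_r(h',\omega)=S_{h'}(C_r(\alpha))+(O(r^2),0),
$$
with an absolute implied constant.
\end{proposition}

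This is the three-obstacle description used in \cite{CG08}, which comes from \cite{BK}. The second half of the proof is close to the lattice proof of the three gap theorem in \cite{MS17}.

\begin{proof}
For $z\in\Z^2$ set $y(z)=(z_1\alpha-z_2)/\epsilon=\det(z,\omega)/(2r)$. Discard the countably many directions for which $y(z)\in\{0,\pm1,w,w-1\}$ for some $z\ne0$. In particular, $\alpha$ is irrational.

By (F2), the Farey intervals containing $\alpha$ form a nested sequence. At each step the smaller of $a,b$ is subtracted from the larger, so the new value of $a+b$ is the old value of $\max(a,b)$. The sum $a+b$ thus decreases from $1/\epsilon>1$. It tends to $0$, because $a+b\le1/\min(u,v)$ and $q,q'\to\infty$. Hence exactly one term lies in $D$, namely the last one with $a+b>1$. For this term let $e=(q,p)$ and $e'=(q',p')$. These vectors form a basis of $\Z^2$, with $y(e)=a$ and $y(e')=-b$.

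Along the line $x=rn'+t\omega$ one has $\det(\omega,x-z)=r(h'+2y(z))$. The line therefore meets the obstacle centered at $z$ if and only if $y(z)\in[w-1,w]$, and the impact parameter is then $h'+2y(z)$. Since $\epsilon<1$, it meets at most one obstacle in each column. Since $r<\frac12$, it meets the columns in the order of increasing $z_1$. So we must minimize $z_1$ among the \emph{admissible} points, those with $z_1>0$ and $y(z)\in[w-1,w]$.

Let $z=ie+je'$ be admissible. If $ij<0$, then $|y(z)|=|ia-jb|\ge a+b>1$, which is impossible. Thus $i,j\ge0$. Moreover $a>w$ forces $j\ge1$, and $b>1-w$ forces $i\ge1$. There are three cases.
\begin{itemize}
\item If $a<w$, then $e$ is admissible and $b>1-w$, so the minimizer is $e$.
\item If $b<1-w$, then $e'$ is admissible and $a>w$, so the minimizer is $e'$.
\item Otherwise $w<a<1$ and $1-w<b<1$. Then $w-1<a-b<w$, so the minimizer is $e+e'$.
\end{itemize}
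In each case $(\epsilon z_1,y(z))$ is the pair $(s,y)$ of \eqref{S}. Finally, $|\omega_1\tau-z_1|\le2r$ gives $|2r\tau-\epsilon z_1|\le2r\epsilon\le6r^2$.
\end{proof}

\section{The Boltzmann-Grad limit of the transfer map}

We recall the notation of \cite{CG08}. On $K=\,]0,1[^3\times\Z/2\Z$ consider the measure
\begin{equation}\label{mu}
d\mu=\frac6{\pi^2}\,\mathbf 1_{0<B<1-A}\,\mathbf 1_{0<Q<\frac1{2-A-B}}\,
\frac{dA\,dB\,dQ}{1-A}\,(\delta_{N=0}+\delta_{N=1}).
\end{equation}
For $A+B<1$, with $\sigma=(-1)^N$ and $Q'=\frac{1-Q(1-B)}{1-A}$, let
\begin{equation}\label{bT}
\mathbf T_{A,B,Q,N}(h')=\begin{cases}
(Q,\ h'-2\sigma(1-A))&\text{if }\sigma h'>1-2A,\\
(Q',\ h'+2\sigma(1-B))&\text{if }\sigma h'<2B-1,\\
(Q+Q',\ h'+2\sigma(A-B))&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{T-Main}
For every $h'\in[-1,1]$, the image of $\mu$ under $(A,B,Q,N)\mapsto\mathbf T_{A,B,Q,N}(h')$ is a probability measure with a density $P(s,h|h')$, and for every $\Phi\in C_c(\R_+^*\times[-1,1])$,
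\begin{equation}\label{Limit}
\Phi(T_r(h',\cdot))\to\int_0^\infty\!\!\int_{-1}^1\Phi(s,h)P(s,h|h')\,dh\,ds
\quad\text{in $L^\infty(\bS^1)$ weak-$*$ as $r\to0^+$.}
\end{equation}
The function $(1+s)P(s,h|h')$ is bounded and piecewise continuous on $\R_+\times[-1,1]^2$, and $P(s,h|h')=P(s,-h|-h')$. Explicitly, for $h\ne h'$,
\begin{equation}\label{P}
P(s,h|h')=\frac3{\pi^2}\min\left(1,\ \frac{\big(\frac2s-1-\frac12|h+h'|+\frac12|h-h'|\big)_+}{|h-h'|}\right).
\end{equation}
\end{theorem}

Formula \eqref{P} is not written in \cite{CG08}; equivalent forms are due to \cite{MS08,BU,CG10}.

The theorem will follow from the limiting law of $C_r$. On $\Sigma$ put $t=av=1-bu\in\,]0,1[$. Since $u=(1-t)/b$ and $v=t/a$, the same measure has the following expressions in four systems of coordinates:
\begin{equation}\label{lambda}
\frac{du\,dv\,dt}{uv}=\frac{da\,db\,dt}{ab}=\frac{da\,db\,du}{a}=\frac{da\,db\,dv}{b}.
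\end{equation}
Let $\lambda$ be $6/\pi^2$ times its restriction to $D$. The second expression gives
$$
\lambda(D)=\frac6{\pi^2}\int_0^1\frac{-\ln(1-a)}a\,da=\frac6{\pi^2}\sum_{k\ge1}\frac1{k^2}=1.
$$
(These are the familiar two-rectangle coordinates on the space of lattices, see \cite{Arn}; no property of that space is needed.)

\begin{proposition}\label{P-Law}
Let $\varphi$ be a bounded Borel function on $D$, continuous at $\lambda$-almost every point. Then $\varphi\circ C_r\to\int_D\varphi\,d\lambda$ in $L^\infty(]0,1[)$ weak-$*$ as $r\to0^+$.
\end{proposition}

This is proved in Section \ref{S-Farey}.

\begin{proof}[Proof of Theorem \ref{T-Main}]
\emph{Step 1: from $\lambda$ to $\mu$.} The set $\{u=v\}$ is $\lambda$-null. On the rest of $D$ put
$$
(A,B,Q,N)=\begin{cases}(1-a,1-b,u,1)&\text{if }u<v,\\(1-b,1-a,v,0)&\text{if }v<u.\end{cases}
$$
The relation $av+bu=1$ says that $Q'$ is the other one of $u,v$, and $Q<Q'$ is equivalent to $Q<1/(2-A-B)$. Also $a+b>1$ is equivalent to $B<1-A$. By the last two expressions in \eqref{lambda}, this substitution takes $\lambda$ to $\mu$. It turns \eqref{S} into \eqref{bT}, the first two cases being exchanged when $N=0$. So the measure in the theorem is the image of $\lambda$ under $S_{h'}$.

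The involution $(a,b,u,v)\mapsto(b,a,v,u)$ preserves $\lambda$. If $S_{h'}(a,b,u,v)=(s,h)$, then $S_{-h'}(b,a,v,u)=(s,-h)$. Hence the image measures for $h'$ and $-h'$ correspond under $h\mapsto-h$.

\smallskip
\emph{Step 2: convergence.} The function $\Phi\circ S_{h'}$ is bounded, and continuous outside the null set $\{a=w\}\cup\{b=1-w\}$. As $\Phi$ is uniformly continuous, Propositions \ref{P-Map} and \ref{P-Law} show that $\Phi(T_r(h',\cdot))\to\int\Phi\circ S_{h'}\,d\lambda$ weak-$*$ on the first octant, where $d\omega$ and $d\alpha$ are equivalent measures. Rotating $\omega$ by $\pi/2$ leaves $T_r$ unchanged, and reflecting it in an axis changes the signs of $h'$ and $h$. By the symmetry in Step 1, the limit is the same on all eight octants.

\smallskip
\emph{Step 3: the density.} The set $\{y=0\}$ is $\lambda$-null. By symmetry it is enough to find the law of $(s,y)$ on $0<y<w$, that is, for $h'<h<1$. Only the first and third cases of \eqref{S} contribute. In both we use $(s,y,b)$ as coordinates, and we ignore null sets.

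In the first case $(s,y)=(u,a)$. So $d\lambda=\frac6{\pi^2y}\,ds\,dy\,db$, and $b$ ranges over
\begin{equation}\label{b1}
1-y<b<\min(1,1/s).
\end{equation}
In the third case $a=b+y$ and $1=as-yu=bs+yv$. At fixed $a,b$ we have $du/a=ds/y$, so again $d\lambda=\frac6{\pi^2y}\,ds\,dy\,db$. The constraints $a>w$, $b>1-w$, $a<1$, $u>0$, $v>0$ become
\begin{equation}\label{b3}
\max(\beta,1/s-y)<b<\min(1-y,1/s),\qquad\text{where }\beta=\max(w-y,1-w)\le1-y.
\end{equation}
If $s\le1$, the interval \eqref{b3} is empty and \eqref{b1} has length $y$. If $s>1$, together they make up the interval $\max(\beta,1/s-y)<b<1/s$. Either way the total length is $\min(y,(1/s-\beta)_+)$. Since $dy=dh/2$,
\begin{equation}\label{Pbeta}
P(s,h|h')=\frac3{\pi^2}\min\Big(1,\frac{(1/s-\beta)_+}y\Big).
\end{equation}
This is \eqref{P}, because $2y=h-h'$ and $2\beta=1+\max(h',-h)$.

\smallskip
\emph{Step 4: properties of $P$.} Complete \eqref{P} on null sets by $P(0,h|h')=\frac3{\pi^2}$ and $P(s,h|h)=\frac3{\pi^2}\mathbf 1_{s(1+|h|)<2}$. Then $P(s,h|h')=P(s,-h|-h')$ everywhere, and $P$ is continuous outside the curve $\{h=h',\ s(1+|h|)=2\}$. For $s\ge2$ we have $\beta\ge(1-y)/2\ge(1-y)/s$, so \eqref{Pbeta} gives $P\le3/(\pi^2s)$. As $P\le3/\pi^2$ everywhere, $(1+s)P\le9/\pi^2$.
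\end{proof}

\section{The distribution of Farey intervals}\label{S-Farey}

\begin{lemma}\label{L-Count}
For every $g\in C_c([0,1]\times(\R_+^*)^2)$,
$$
\lim_{L\to\infty}\frac1{L^2}\sum_{I\in\cF}g\Big(\frac pq,\frac qL,\frac{q'}L\Big)
=\frac6{\pi^2}\iiint g(\alpha,x,x')\,d\alpha\,dx\,dx'.
$$
\end{lemma}

The statement is known. Versions of it have been obtained from the statistics of continued fractions \cite{DS}, from Kloosterman sums, and from the equidistribution of horocycles: see \cite[Theorem 1.3]{AC} and \cite[Remark 1]{Hee}. The latter also notes that the case of the whole interval, \eqref{Whole} below, is elementary. What seems to be new is that the general case follows directly from this one. Step 1 is an arithmetic analogue of the comparison of horocycle arcs with closed horocycles (see \cite{Str}), and Step 2 is in the spirit of Knopp's zero-one law \cite{Kno}.

\begin{proof}
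Fix $X,X'>0$. For an interval $J\subset[0,1[$ set
$$
\cN_L(J)=\#\Big\{I\in\cF\,\Big|\,\frac pq\in J,\ q\le XL,\ q'\le X'L\Big\},
\qquad
\nu(J)=\liminf_{L\to\infty}\frac{\cN_L(J)}{\frac6{\pi^2}XX'L^2}.
$$
It suffices to show that this quotient tends to $|J|$. Indeed, taking differences in $X$ and $X'$ then gives the lemma for indicators of boxes, and uniform approximation gives it for $g$.

Let $\mu_{\mathrm M}$ be the M\"obius function. By (F1) and dominated convergence,
\begin{equation}\label{Whole}
\frac{\cN_L([0,1[)}{L^2}=\sum_{d\ge1}\frac{\mu_{\mathrm M}(d)}{L^2}\Big\lfloor\frac{XL}d\Big\rfloor\Big\lfloor\frac{X'L}d\Big\rfloor
\to\frac6{\pi^2}XX'.
\end{equation}
By Fatou's lemma, $\nu(J)\ge\sum_k\nu(J_k)$ for any sequence of disjoint intervals $J_k\subset J$.

\smallskip
\emph{Step 1: each Farey interval contains a copy of $\cF$.} Let $J=[\frac lm,\frac{l'}{m'}[\,\in\cF$ and $M=\max(m,m')$. The linear map
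$$
(q,p)\mapsto(q-p)\,(m,l)+p\,(m',l')
$$
has determinant $1$. It sends a fraction $p/q\in[0,1]$ to a fraction in the closure of $J$ with denominator at most $Mq$. Applied to both endpoints, it therefore injects $\cF$ into the set of Farey intervals contained in $J$, and $\cN_L(J)\ge\cN_{L/M}([0,1[)$. By \eqref{Whole},
\begin{equation}\label{Copy}
\nu(J)\ge\frac1{M^2}=\frac{\min(m,m')}{\max(m,m')}\,|J|.
\end{equation}

\emph{Step 2: $\nu(J)\ge|J|$ for all $J\in\cF$.} Let $c=\inf_{J\in\cF}\nu(J)/|J|$. Suppose that $c<1$, and choose an integer $n$ with $\frac n{n+1}>c$.

Let $J\in\cF$, and now call its denominators $m\le m'$, whichever endpoints they belong to. Cut $J$ at its mediant, and keep cutting the piece adjacent to the endpoint of denominator $m$. The pieces cut off are disjoint Farey intervals $J_0,J_1,\dots$ of total length $|J|$, and $J_k$ has denominators $m'+km$ and $m'+(k+1)m$. For $k\ge n$, \eqref{Copy} gives $\nu(J_k)\ge\frac n{n+1}|J_k|$, and
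$$
\sum_{k\ge n}|J_k|=\sum_{k\ge n}\frac1{(m'+km)(m'+(k+1)m)}=\frac1{m(m'+nm)}\ge\frac{|J|}{n+1}.
$$
Using $\nu(J_k)\ge c|J_k|$ for $k<n$, we obtain
$$
\frac{\nu(J)}{|J|}\ge c+\frac1{n+1}\Big(\frac n{n+1}-c\Big).
$$
The right side exceeds $c$ and does not depend on $J$. This contradicts the definition of $c$.

\smallskip
\emph{Step 3: conclusion.} By (F2), any interval $J\subset[0,1[$ contains disjoint Farey intervals of total length arbitrarily close to $|J|$. So $\nu(J)\ge|J|$. Apply this also to the intervals making up $[0,1[\,\setminus J$ and subtract from \eqref{Whole}: the upper limit of the quotient for $J$ is at most $|J|$.
\end{proof}

It remains to integrate over each Farey interval separately, as in \cite{BZ,CG10}.

\begin{proof}[Proof of Proposition \ref{P-Law}]
Let $\chi\in C([0,1])$, and assume first that $\varphi\in C_c(D)$. Extend $\varphi$ by $0$ to $\Sigma$ and write it in the coordinates $(u,v,t)\in(\R_+^*)^2\times\,]0,1[$. By the uniqueness in Proposition \ref{P-Map}, for almost every $\alpha$,
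$$
\varphi(C_r(\alpha))=\sum_{I\in\cF,\ I\ni\alpha}\varphi\big(\epsilon q,\ \epsilon q',\ q'(q\alpha-p)\big).
$$
Put $L=1/(2r)$ and
$$
G(\alpha,x,x',t)=\frac{\chi(\alpha)}{xx'}\,\varphi\big(x\sqrt{1+\alpha^2},\ x'\sqrt{1+\alpha^2},\ t\big).
$$
This function is continuous with compact support in $[0,1]\times(\R_+^*)^2\times\,]0,1[$. Substituting $\alpha=\frac pq+\frac t{qq'}$ on each $I$ gives
$$
\int_0^1\chi(\alpha)\varphi(C_r(\alpha))\,d\alpha
=\frac1{L^2}\sum_{I\in\cF}\int_0^1G\Big(\frac pq+\frac t{qq'},\frac qL,\frac{q'}L,t\Big)\,dt.
$$
In the nonzero terms $q$ and $q'$ are of order $L$, and by (F1) there are $O(L^2)$ such terms. By uniform continuity, deleting $t/(qq')$ changes the right side by $o(1)$. Lemma \ref{L-Count} with $g=\int_0^1G\,dt$ now yields
\begin{equation}\label{Vague}
\int_0^1\chi(\alpha)\varphi(C_r(\alpha))\,d\alpha\to
\frac6{\pi^2}\int G\,d\alpha\,dx\,dx'\,dt=\int_0^1\chi\,d\alpha\int_D\varphi\,d\lambda.
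\end{equation}
The equality uses the first expression in \eqref{lambda} and the invariance of $dx\,dx'/(xx')$ under dilations.

If $\chi$ is a probability density, \eqref{Vague} says that the law of $C_r$ under $\chi\,d\alpha$ converges vaguely to $\lambda$. Since $\lambda(D)=1$, no mass escapes and the convergence is weak. By the portmanteau theorem, \eqref{Vague} then holds for every bounded Borel $\varphi$ that is continuous $\lambda$-almost everywhere. Finally, continuous probability densities span a dense subspace of $L^1(]0,1[)$, and $|\varphi\circ C_r|\le\sup|\varphi|$. Hence \eqref{Vague} holds for all $\chi\in L^1(]0,1[)$.
\end{proof}

\end{document}
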